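\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\dto}{\rightsquigarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vt}{\vartheta}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
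\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\hCov}{\widehat{\operatorname{Cov}}}
\allowdisplaybreaks

\begin{document}

\title[Optimal block maxima estimators]{Optimal inference from block maxima of heavy tailed stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fitting a Fr\'echet distribution to the sliding block maxima of a stationary time series gives an estimator of the shape parameter $\alpha$ with asymptotic variance $0.4946\,\alpha^2$. We determine how far this variance can be lowered without changing the bias. If the series is known to mix over a fraction $\xi\in[0,1]$ of a block, the optimal covariance is an explicit matrix $\Sigma_\xi$. We construct an estimator that attains it and prove a matching local asymptotic minimax bound. For a fixed series and block sizes that grow like a power of the sample size, the usual conditions for sliding blocks already allow $\xi=0$. The variance then drops to $0.3927\,\alpha^2$, however strongly the extremes cluster, a value previously reached only for independent data. The uncorrected sliding blocks estimator is optimal if and only if $\xi=1$.
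\end{abstract}

\maketitle

\section{Introduction}

The block maxima method estimates the law of the maximum of $r$ consecutive observations by fitting an extreme value distribution. For a heavy tailed stationary series of length $n$, maximum likelihood on the $m=n/r$ disjoint blocks estimates the Fr\'echet shape parameter $\alpha_0$ with asymptotic variance $0.608\,\alpha_0^2/m$ \citep{BSa}. The main theorem of \citet{BSb} shows that sliding blocks lower the constant to $0.4946$. The bias is unchanged, and the gain does not depend on the serial dependence. Similar gains have since been established for copula estimators \citep{ZVB}, probability weighted moments \citep{BZ} and U-statistics \citep{BSt}.

Two later proposals go below $0.4946$. \citet{OZ} take maxima over all subsets of size $r$ and obtain $0.393$ for independent data, leaving the dependent case open. Their estimator ignores the order of the observations, so it cannot recover the law of a block maximum when extremes cluster. \citet{BH} use the two largest values of each block and obtain about $0.304$ for independent data. Their estimator has a different bias, and for time series it needs a correction for consistency and has a variance that depends on the cluster structure.

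Such constants are comparable only if the bias is held fixed, since halving $r$ halves the variance of any of these estimators. The disjoint and sliding blocks estimators have a common centre, the parameter $\vt_n$ of the Fr\'echet law that best fits the true law of a block maximum. This paper asks how well $\vt_n$ can be estimated by any function of the whole series.

The answer depends on one number: the fraction $\xi\in[0,1]$ of a block over which the series is known to mix. For every $\xi$ we find the optimal covariance matrix $\Sigma_\xi$, an estimator attaining it (Theorem~\ref{theo:main}) and a matching lower bound (Theorem~\ref{theo:lower}). The constant for the shape parameter increases strictly from $0.3927$ at $\xi=0$ to $0.4946$ at $\xi=1$. Under the hypotheses of \citet{BSb}, the case $\xi=0$ applies as soon as the block sizes vary regularly with positive index (Corollary~\ref{cor:fixed}). Their theorem then holds for the new estimator with the same bias and a shape variance that is more than $20\%$ smaller, and no further gain is possible even for data known to be independent. The same construction lowers the top-two constant from $0.304$ to $0.2567$, for every serial dependence and with unchanged bias for independent data (Proposition~\ref{prop:tt}).

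The estimator rests on two classical tools, control variates and the decomposition of \citet{Hoe}. We cut a block into cells and expand the indicator that its maximum stays below a level. Terms that involve two well separated groups of cells have negligible mean, so they contribute only noise and can be subtracted. For the lower bound we perturb an independent sequence in the direction of the remaining terms, keeping it stationary and finitely dependent. The likelihood ratios are partition functions of a hard-core gas, a device taken from work on the Lov\'asz local lemma \citep{She,SS}. Efficiency bounds for dependent data without a prescribed range of dependence are given by \citet{GW} for Markov chains and, for moment restriction models, in the recent preprint arXiv:2612.30007.

Section~\ref{sec:main} contains the estimator and the main results, and Section~\ref{sec:return} applies them to return levels. Proofs are in Section~\ref{sec:proofs}, and the covariance matrices are evaluated in Appendix~\ref{app:cov}. All results are asymptotic; finite-sample behaviour is not studied here.

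\section{Inference based on corrected sliding blocks}\label{sec:main}

\subsection{The estimator}

For each $n$, let $(X_{n,t})_{t\in\Z}$ be a positive, strictly stationary series observed at $t=1,\dots,n$. The leading example is $X_{n,t}=X_t\vee c$ for a fixed series and a constant $c>0$. Dependence on $n$ is allowed so that upper and lower bounds refer to the same class of models, and we usually drop the index $n$. Let $r=r_n\to\infty$ and $m=n/r\to\infty$. Put $k=n-r+1$, $M_{r,t}=\max(X_t,\dots,X_{t+r-1})$ and
\[
F_n(x)=\Prob(M_{r,1}\le x),\qquad \hat F_n(x)=\frac1k\sum_{t=1}^k\ind(M_{r,t}\le x).
\]
For $\vt=(\alpha,\log\sigma)^\top$, write $s_\vt(x)=(x/\sigma)^{-\alpha}$, and let $\ell_\vt(x)=\log(\alpha/x)+\log s_\vt(x)-s_\vt(x)$ be the Fr\'echet log-density. The sliding blocks estimator and its target are
\[
\hat\vt_n=\arg\max_\vt\int\ell_\vt\diff\hat F_n,\qquad \vt_n=\arg\max_\vt\int\ell_\vt\diff F_n .
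\]
With $g_\alpha(s)=((1+\log s)/\alpha,\ \alpha)^\top$, the Fisher information is $I_\alpha=\int_0^\infty g_\alpha g_\alpha^\top\e^{-s}\diff s$. Writing $\gamma$ for Euler's constant, put
\begin{equation}\label{eq:phi}
\varphi_\alpha(s)=I_\alpha^{-1}g_\alpha(s)=\Bigl(\frac{6\alpha}{\pi^2}(\log s+\gamma),\ \frac1\alpha-\frac{6(1-\gamma)}{\pi^2\alpha}(\log s+\gamma)\Bigr)^{\!\top}.
\end{equation}
A dot denotes differentiation in $\vt$. The influence function of maximum likelihood is
\begin{equation}\label{eq:iota}
\iota_\vt(x)=I_\alpha^{-1}\dot\ell_\vt(x)=\varphi_\alpha(s)-\int_0^s\varphi_\alpha(z)\diff z,\qquad s=s_\vt(x).
\end{equation}

Choose a cell length $h=h_n$, put $K=\ip{r/h}$ and $N=\ip{n/h}$, and choose an integer $d=d_n\in[0,K]$. Cell $j$ consists of the times $(j-1)h+1,\dots,jh$. Let $B_j=B_j(x)$ be the indicator that no observation in cell $j$ exceeds $x$. For a function $V$ of $(B_1,\dots,B_K)$, let $\av V$ be the average of $V(B_{i+1},\dots,B_{i+K})$ over $i=0,\dots,N-K$. Put $\hat u=\av{B_1}$ and $\hCov(V,W)=\av{VW}-\av V\av W$.

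The \emph{spacings} of a set of integers are the differences of its consecutive elements. Let $\Cc$ be the family of nonempty subsets of $\{1,\dots,K\}$ with no spacing larger than $d$. For $1\le b\le K-d-2$, define
\[
V_b(u)=\sum_{A\in\Cc:\ \max A=b}u^{b+d+1-|A|}\prod_{j\in A}(B_j-u),\qquad W_b=\prod_{j=b+d+2}^KB_j .
\]
These two variables are separated by $d+1$ cells. The corrected estimators are
\begin{align}
\hat F_n^*(x)&=\hat F_n(x)-\hat D_n(x)\,\ind\{\tfrac1K\le\hat F_n(x)\le1-\tfrac1K\},\qquad \hat D_n(x)=\sum_b\hCov(V_b(\hat u),W_b),\label{eq:Fstar}\\
\hat\vt_n^*&=(\hat\alpha_n^*,\log\hat\sigma_n^*)^\top=\hat\vt_n-\int_0^\infty(\hat F_n^*-\hat F_n)(x)\,\iota_{\hat\vt_n}'(x)\diff x.\label{eq:tstar}
\end{align}
In the most important case, $d=0$, the family $\Cc$ consists of singletons and
\[
\hat D_n(x)=\sum_{b=1}^{K-2}\hat u^{\,b}\,\hCov(B_b,\ B_{b+2}\cdots B_K).
\]
For $d\ge K-2$ the sum is empty and $\hat\vt_n^*=\hat\vt_n$.

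\subsection{Asymptotic normality}

Let $\chi_n(l)$ be the strong mixing coefficient, that is, the supremum of $|\Prob(E\cap E')-\Prob(E)\Prob(E')|$ over $E\in\sigma(X_t:t\le0)$ and $E'\in\sigma(X_t:t\ge l)$. Put $\varepsilon_n=\min_{l\ge1}\{l/r+\chi_n(l)\}$, which tends to zero for any fixed strongly mixing series.

\begin{condition}[Domain of attraction]\label{cond:doa}
For some $\alpha_0>0$ and $\sigma_n>0$, we have $F_n(\sigma_nx)\to\exp(-x^{-\alpha_0})$ for all $x>0$.
\end{condition}

\begin{condition}[Mixing and moments]\label{cond:mix}
There are $\omega>0$ and $\nu>2/\omega$ such that
(i) $m^{1+\omega}\chi_n(r)\to0$, and
(ii) $\limsup_n\Exp[(M_{r,1}/\sigma_n)^{-\alpha_0(2+\nu)}+|\log(M_{r,1}/\sigma_n)|^{2+\nu}]<\infty$.
\end{condition}

\begin{condition}[Cells]\label{cond:cell}
We have $K\to\infty$ and $(d+1)h/r\to\xi\in[0,1]$. Moreover,
(i) $\chi_n((d+1)h)=O(m^{-1/2-\delta})$ for some $\delta>0$, and
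(ii) $\kappa^p(\varepsilon_n+1/m)\to0$ for every $p$, where $\kappa=K$ if $d=0$ and $\kappa=2^K$ otherwise.
\end{condition}

Part (i) says that the series mixes over a fraction $\xi$ of a block. For $d=K$ it follows from Condition~\ref{cond:mix}. Once $\varepsilon_n\to0$, part (ii) only limits the growth of $K$.

Put $c_1(\xi)=1$ and $c_j(\xi)=\int_{[0,\xi]^{j-1}}(1-y_1-\dots-y_{j-1})_+^2\diff y$ for $j\ge2$. With $\varphi=\varphi_{\alpha_0}$, define
\begin{equation}\label{eq:Sigma}
\tau_\xi(s)=\sum_{j\ge1}c_j(\xi)s^j,\qquad \Sigma_\xi=\int_0^\infty\varphi(s)\varphi(s)^\top\e^{-2s}\diff\tau_\xi(s).
\end{equation}

\begin{theorem}\label{theo:main}
Under Conditions~\ref{cond:doa}--\ref{cond:cell}, the maximizer $\vt_n$ exists and is unique for large $n$, and so is $\hat\vt_n$ with probability tending to one. Moreover, $\vt_n-(\alpha_0,\log\sigma_n)^\top\to0$ and
\[
\sqrt m\,(\hat\vt_n-\vt_n)\dto\Nc_2(0,\Sigma_1),\qquad \sqrt m\,(\hat\vt_n^*-\vt_n)\dto\Nc_2(0,\Sigma_\xi).
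\]
\end{theorem}

The map $\xi\mapsto\Sigma_\xi$ is continuous and strictly increasing in the order of positive definite matrices (Appendix~\ref{app:cov}). Its endpoints are
\[
\Sigma_0\approx\begin{pmatrix}0.3927\,\alpha_0^2&-0.3767\\-0.3767&0.7484\,\alpha_0^{-2}\end{pmatrix},\qquad
\Sigma_1\approx\begin{pmatrix}0.4946\,\alpha_0^2&-0.3236\\-0.3236&0.9578\,\alpha_0^{-2}\end{pmatrix}.
\]
The second is the matrix of \citet{BSb}. The leading constant in the first equals $3(\pi^2+6\log^22)/\pi^4$.

The theorem follows from a result on $\hat F_n^*$ that needs neither positivity nor heavy tails. It applies to normalized block maxima in every domain of attraction.

\begin{theorem}\label{theo:df}
Let the observations take values in an open interval, on which $F_n$ converges to a continuous distribution function $G$. Assume Conditions~\ref{cond:mix}(i) and~\ref{cond:cell}. Let $w$ be continuous and nondecreasing, with $\limsup_n\Exp|w(M_{r,1})|^{2+\nu}<\infty$ for some $\nu>2/\omega$. Then $\FF_n=\sqrt m(\hat F_n^*-F_n)$ satisfies $\int|\FF_n|\diff w=O_\Prob(1)$ and, for bounded measurable $f$,
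\[
\int f\,\FF_n\diff w\dto\Nc\Bigl(0,\iint f(x)f(y)\Gamma_\xi(x,y)\diff w(x)\diff w(y)\Bigr).
\]
Here $\Gamma_\xi(x,y)=G(x)G(y)\,\tau_\xi(-\log G(x\vee y))$, read as zero if $G(x)G(y)=0$. The same holds for $\sqrt m(\hat F_n-F_n)$, with $\Gamma_1$ in place of $\Gamma_\xi$.
\end{theorem}

\subsection{Block maxima extracted from a fixed time series}

Let $X_{n,t}=X_t\vee c$ for a fixed stationary series, and put $\vt_0=(\alpha_0,0)^\top$. The hypotheses of Theorem~2.6 in \citet{BSb} include, for some $c>0$, Conditions~\ref{cond:doa} and~\ref{cond:mix} and a bias condition that implies
\begin{equation}\label{eq:bias}
\sqrt m\,\Exp[\iota_{\vt_0}(M_{r,1}/\sigma_n)]\to\mu\in\R^2 .
\end{equation}
In their notation $\mu=M(\alpha_0)B$, and their limit law is $\Nc_2(\mu,\Sigma_1)$. Suppose that the block sizes satisfy, for some integer $q\ge2$ and all large $n$,
\begin{equation}\label{eq:growth}
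r_{\ip{n/q}}\le r_n/2 .
\end{equation}
This holds whenever $r_n$ varies regularly with positive index. It concerns only the statistician's choice of $r_n$.

\begin{corollary}\label{cor:fixed}
Suppose $X_{n,t}=X_t\vee c$ satisfies Conditions~\ref{cond:doa} and~\ref{cond:mix} and \eqref{eq:bias}, and assume \eqref{eq:growth}. Take $d=0$ and any $h$ with $K\to\infty$ and $\log K=o(\log m)$, for instance $h=\lceil r/\log m\rceil$. Then
\[
\sqrt m\begin{pmatrix}\hat\alpha_n^*-\alpha_0\\ \hat\sigma_n^*/\sigma_n-1\end{pmatrix}\dto\Nc_2(\mu,\Sigma_0).
\]
\end{corollary}

Without \eqref{eq:growth}, Theorem~\ref{theo:main} gives the same limit for slowly growing $K$ whenever $\chi_n(l_n)=O(m^{-1/2-\delta})$ for some $l_n=o(r)$. For independent or finitely dependent series this covers all block sequences. \citet{BSb} also assume that the smallest block maximum diverges in probability. In that case the value of $c$ is asymptotically irrelevant, because \eqref{eq:Fstar} makes no correction below that maximum.

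\subsection{Optimality}

Call $L:\R^2\to[0,\infty)$ a loss function if its sublevel sets are closed, convex and symmetric.

\begin{theorem}\label{theo:lower}
Let $\alpha_0>0$, and let $l_n\ge1$ be integers with $l_n/r\to\xi\in[0,1]$. There are laws $P_{n,a}$, $a\in\R^2$, of stationary series with $\chi_n(l_n)=0$ that satisfy Conditions~\ref{cond:doa}--\ref{cond:cell} with this $\xi$ and with $h,d$ not depending on $a$, and whose targets $\vt_{n,a}$ have the following properties. Let $T_n=T_n(X_1,\dots,X_n)$ be any estimators and let $Z\sim\Nc_2(0,\Sigma_\xi)$.
\begin{enumerate}
\item[(a)] If $\sqrt m(T_n-\vt_{n,a})$ has the same limit law under $P_{n,a}$ for all $a$, then this is the law of $Z+Z'$ for some $Z'$ independent of $Z$.
\item[(b)] For every loss function $L$,
\[
\sup_{S\subset\R^2\text{ finite}}\ \liminf_{n\to\infty}\ \max_{a\in S}\ \Exp_{n,a}L\bigl(\sqrt m(T_n-\vt_{n,a})\bigr)\ge\Exp L(Z).
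\]
\end{enumerate}
The series is iid Fr\'echet under $P_{n,0}$, and $\chi_n(1)\le m^{-1/2+o(1)}$ under every $P_{n,a}$. If $\xi=0$, it is iid under every $P_{n,a}$.
\end{theorem}

Hence $\hat\vt_n^*$ is efficient for each $\xi$. The case $\xi=0$ shows that knowing the data to be independent would not help. The case $\xi=1$ shows that sliding blocks cannot be beaten over arrays that are only known to mix at lag $r$, so Condition~\ref{cond:cell}(i) cannot be dropped from Theorem~\ref{theo:main}. By the bound on $\chi_n(1)$, its exponent $-1/2-\delta$ cannot be replaced by $-1/2+\delta$ either.

\subsection{Comparison with the top-two method}

\citet{BH} maximize the average of $\ell_\vt^+(x)+\ell_\vt(y)$, where $x\ge y$ are the two largest values of a block and $\ell_\vt^+=\ell_\vt+s_\vt$. For independent data, the second largest value has distribution function $H\circ F_n$, where $H(p)=p+r(p^{1-1/r}-p)$. Their estimator is then centred at the maximizer $\vt_n^{\rm tt}$ of $Q_\vt(F_n)$, where
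\[
Q_\vt(F)=\int\ell_\vt^+\diff F+\int\ell_\vt\diff(H\circ F).
\]
This is a functional of $F_n$, so it can be estimated without second largest values. Let $\tilde\vt_n=(\tilde\alpha_n,\log\tilde\sigma_n)^\top$ maximize $Q_\vt(\hat F_n)$, put $\tilde I_\alpha=\int_0^\infty g_\alpha g_\alpha^\top(1+s)\e^{-s}\diff s$, and define
\[
\tilde\vt_n^*=\tilde\vt_n-\tilde I_{\tilde\alpha_n}^{-1}\int_{\{\hat F_n\ge1/K\}}(\hat F_n^*-\hat F_n)\bigl\{\partial_x\dot\ell^+_{\tilde\vt_n}+H'(\hat F_n)\,\partial_x\dot\ell_{\tilde\vt_n}\bigr\}\diff x .
\]

\begin{proposition}\label{prop:tt}
Under Conditions~\ref{cond:doa}--\ref{cond:cell}, we have $\vt_n^{\rm tt}-(\alpha_0,\log\sigma_n)^\top\to0$, and $\sqrt m(\tilde\vt_n^*-\vt_n^{\rm tt})$ is asymptotically centred normal. Its covariance is \eqref{eq:Sigma} with $\varphi$ replaced by $\tilde\varphi(s)=(1+s)\tilde I_{\alpha_0}^{-1}g_{\alpha_0}(s)$. For $\xi=0$, the variance of the shape component is approximately $0.2567\,\alpha_0^2$.
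\end{proposition}

\section{Application to return level estimation}\label{sec:return}

The $T$-block return level of a Fr\'echet law is $R_T(\vt)=\sigma b_T^{-1/\alpha}$, where $b_T=-\log(1-1/T)$. Theorem~\ref{theo:main} and the delta method give
\[
\sqrt m\Bigl(\frac{R_T(\hat\vt_n^*)}{R_T(\vt_n)}-1\Bigr)\dto\Nc(0,v_T^\top\Sigma_\xi v_T),\qquad v_T=(\alpha_0^{-2}\log b_T,\ 1)^\top .
\]
The sliding blocks estimator has the same centre, and its variance is strictly larger for every $T$ if $\xi<1$. The table lists asymptotic variances for $\alpha_0=1$. Its first two rows are from \citet{BSb}.
\begin{center}
\begin{tabular}{lrrrr}
\hline
$T$&50&100&1000&10000\\
\hline
Disjoint blocks&12.37&16.34&33.66&57.41\\
Sliding blocks&11.01&14.40&29.02&48.87\\
Corrected, $\xi=0$&9.67&12.53&24.69&41.00\\
\hline
\end{tabular}
\end{center}

\section{Proofs and auxiliary results}\label{sec:proofs}

The four lemmas assume Conditions~\ref{cond:mix}(i) and~\ref{cond:cell}. Throughout, $n$ is large and $C$ denotes constants. We write $o_*(1)$ for a deterministic term that is $O(\kappa^p(\varepsilon_n+1/m)^q)$ for some $p,q>0$, uniformly in the levels $x,y$. Such terms tend to zero, and they remain $o_*(1)$ when raised to a positive power or multiplied by $\kappa^C$. Note that $K\le\kappa=m^{o(1)}$ and $|\Cc|\le\kappa$. We use the inequality $|\Cov(V,W)|\le4\|V\|_\infty\|W\|_\infty\chi_n(l)$ for real variables at lag $l$ \citep[Theorem~17.2.1]{IL}.

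A \emph{local average} is a sum $\bar\zeta=\sum_ip_i\zeta_i$ of the following kind. Each $\zeta_i$ is a function of the $X_t$ with $|t-t_i|\le2r$, for some $t_i\in[-r,n+r]$. The weights $p_i\ge0$ are deterministic, and those with $t_i$ in any given interval of length $r$ add up to at most $C/m$.

\begin{lemma}[Local averages]\label{lem:local}
Let $\bar\zeta$ be a local average with $\Var\zeta_i\le v$ and $|\zeta_i|\le b$. Then
\[
m\Var\bar\zeta\le C\{v+m\min(v,b^2\chi_n(r))\}.
\]
In particular, $m\Var\bar\zeta\le Cb^2$. If $b\le m^{o(1)}$ and $m\Var\bar\zeta\to v_0$, then $\sqrt m(\bar\zeta-\Exp\bar\zeta)\dto\Nc(0,v_0)$.
\end{lemma}

\begin{proof}
Write $\sqrt m(\bar\zeta-\Exp\bar\zeta)=m^{-1/2}\sum_j\Xi_j$, where $\Xi_j$ collects the terms with $jr\le t_i<(j+1)r$. There are $O(m)$ such variables, with $\Var\Xi_j\le Cv$ and $|\Xi_j|\le Cb$. Those whose indices differ by six or more are at lag at least $r$. This gives the variance bound.

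For the second claim, form groups of $\ip{m^{1/4}}$ consecutive indices, discarding six indices between groups. The discarded part has variance at most $Cb^2(m^{-1/4}+m\chi_n(r))\to0$. Replacing the group sums by independent copies changes the characteristic function by $O(m\chi_n(r))$ and the variance by $O(b^2m\chi_n(r))$. Each normalized group sum is bounded by $Cbm^{-1/4}\to0$, so Lindeberg's theorem applies.
\end{proof}

From now on, $u=u(x)=\Exp B_1(x)$ and $\beta=\omega/(2+2\omega)<1/2$. The inequality $\nu>2/\omega$ is equivalent to $\beta(2+\nu)>1$. Since $m\min(v,\chi_n(r))\le mv^{2\beta}\chi_n(r)^{1/(1+\omega)}$, the lemma gives
\begin{equation}\label{eq:Fhat}
\|\sqrt m(\hat F_n-F_n)(x)\|_2\le C\{F_n(x)(1-F_n(x))\}^\beta .
\end{equation}

\begin{lemma}[Near independence of cells]\label{lem:ind}
Let $p\le4K$, and for $j\le p$ let $f_j$ be a function of $(B_j(x),B_j(y))$ with $|f_j|\le1$. Then $\Exp\prod_jf_j=\prod_j\Exp f_j+o_*(1)$, uniformly in the $f_j$. Consequently,
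\begin{equation}\label{eq:uK}
u^{K+1}-o_*(1)\le F_n(x)\le u^K+o_*(1).
\end{equation}
Moreover, $m\Var(\hat F_n(x)-\av{B_1\cdots B_K})\to0$.
\end{lemma}

\begin{proof}
The shifts of the event $\{M_{i,1}\le x<X_{i+1}\}$ by $0,\dots,i$ are disjoint, so this event has probability at most $1/i$. By summation and stationarity, intervals $J\subset J'$ satisfy
\begin{equation}\label{eq:nested}
\Prob\Bigl(\max_{t\in J}X_t\le x<\max_{t\in J'}X_t\Bigr)\le\frac{|J'|-|J|}{|J|}.
\end{equation}
Let $l$ attain the minimum in $\varepsilon_n$, so that $l/h\le2K\varepsilon_n\le1/2$. By \eqref{eq:nested}, deleting the last $l$ observations of every cell changes one of the indicators with probability at most $CpK\varepsilon_n$. For the shortened cells, the expectation factorizes up to $4p\chi_n(l)\le4p\varepsilon_n$. This proves the first claim, and \eqref{eq:uK} follows from $Kh\le r\le(K+1)h$.

Next let $t=ih+j$ with $0\le i\le N-K$ and $1\le j\le h$. The block starting at $t$ and the cells $i+1,\dots,i+K$ both lie within the cells $i+1,\dots,i+K+2$. By \eqref{eq:nested}, the variable $\zeta_t=\ind(M_{r,t}\le x)-B_{i+1}\cdots B_{i+K}$ has $\Exp\zeta_t^2\le4/K$. The average of the $\zeta_t$ differs from $\hat F_n(x)-\av{B_1\cdots B_K}$ by $O(1/m)$. Now apply Lemma~\ref{lem:local}.
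\end{proof}

Let $\Sc$ be the family of all nonempty subsets of $\{1,\dots,K\}$. Let $\Dc$ consist of those that have a spacing larger than $d$, the first such spacing being at least $d+2$. Put
\[
e_A(x)=u^{K-|A|}\prod_{j\in A}(B_j-u),\qquad U_\Ac(x)=\sum_{A\in\Ac}e_A(x).
\]
Each set in $\Dc$ is uniquely a union $A\cup A'$ with $A\in\Cc$, $A'\ne\emptyset$ and $\min A'\ge\max A+d+2$. Expanding $B_j=u+(B_j-u)$ therefore gives
\begin{equation}\label{eq:expand}
U_\Sc=B_1\cdots B_K-u^K,\qquad U_\Dc=\sum_bV_b(u)\,(W_b-u^{K-b-d-1}).
\end{equation}

\begin{lemma}[Linearization]\label{lem:lin}
Put $D_n(x)=\av{U_\Dc(x)}-\Exp U_\Dc(x)$. Then $\sqrt m\,\Exp|\hat D_n(x)-D_n(x)|=o_*(1)$.
\end{lemma}

\begin{proof}
On $[0,1]$, the polynomial $V_b$ and its first two derivatives are bounded by $\kappa^C$. Let $V$ be $V_b(u)$ or $V_b'(u)$, and let $W=W_b$. Then
\[
\hCov(V,W)=\av{(V-\Exp V)(W-\Exp W)}-\av{V-\Exp V}\av{W-\Exp W}.
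\]
By Condition~\ref{cond:cell}(i), the first term has mean $\Cov(V,W)=O(\kappa^Cm^{-1/2-\delta})$. By Lemma~\ref{lem:local}, the second term has $L^1$ norm $O(\kappa^C/m)$, while $\|\hCov(V,W)\|_2=O(\kappa^Cm^{-1/2})$ and $\|\hat u-u\|_2=O(m^{-1/2})$. A second-order Taylor expansion of $V_b(\hat u)$ around $u$ and the Cauchy--Schwarz inequality now give
\[
\Exp|\hat D_n(x)-(\av{U}-\Exp U)|=O\bigl(\kappa^C(m^{-1}+m^{-1/2-\delta})\bigr),
\]
where $U=\sum_b(V_b(u)-\Exp V_b(u))(W_b-\Exp W_b)$. By Lemma~\ref{lem:ind}, $\Exp V_b(u)=o_*(1)$ and $\Exp W_b=u^{K-b-d-1}+o_*(1)$. Hence $\|U-U_\Dc\|_\infty=o_*(1)$ by \eqref{eq:expand}, and $m\Var\av{U-U_\Dc}=o_*(1)$ by Lemma~\ref{lem:local}.
\end{proof}

\begin{lemma}[Covariances]\label{lem:cov}
Let $\Ac,\Ac'\in\{\Sc,\Cc,\Dc,\Sc\setminus\Dc\}$. Then
\begin{equation}\label{eq:Ubound}
\{m\Var\av{U_\Ac(x)}\}^{1/2}\le C\{F_n(x)(1-F_n(x))\}^\beta+o_*(1).
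\end{equation}
If $F_n\to G$ pointwise, then $m\Cov(\av{U_\Ac(x)},\av{U_{\Ac'}(y)})$ converges to $\Gamma_\xi(x,y)$ when $\Ac\cap\Ac'$ is $\Cc$ or $\Sc\setminus\Dc$, and to $\Gamma_1(x,y)$ when it is $\Sc$.
\end{lemma}

\begin{proof}
Let $x\le y$, $u=u(x)$ and $v=u(y)$. Write the covariance as a double sum over windows of $K$ cells. By \eqref{eq:expand}, each $U_\Ac$ is a sum of $O(\kappa)$ products as in Lemma~\ref{lem:ind}. Windows whose starting points are more than $2K$ cells apart contribute $O(\kappa^Cm\chi_n(r))=o_*(1)$. For the other pairs, Lemma~\ref{lem:ind} allows us to treat the cells as independent, with total error $o_*(1)$.

For independent cells, a shift of $e_A(x)$ and a shift of $e_{A'}(y)$ are uncorrelated unless they involve exactly the same cells. In that case their covariance is $(uv)^{K-|A|}\{u(1-v)\}^{|A|}$. Membership of our families depends only on spacings, and a set with $\min A=1$ has $K+1-\max A$ translates in $\{1,\dots,K\}$. Since $m/(N-K+1)=(h/r)(1+O(1/m))$ and boundary effects are $O(\kappa^C/m)$,
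\begin{multline}\label{eq:covsum}
m\Cov(\av{U_\Ac(x)},\av{U_{\Ac'}(y)})\\
=\frac hr\sum_{A\in\Ac\cap\Ac':\ \min A=1}(K+1-\max A)^2(uv)^{K-|A|}\{u(1-v)\}^{|A|}+o_*(1).
\end{multline}
For $x=y$, use $Kh\le r$ to bound the main term by
\[
\sum_{A\in\Sc}u^{2(K-|A|)}\{u(1-u)\}^{|A|}=u^K(1-u^K)\le\min(u^{K+1},1-u^K)^{2\beta}.
\]
Together with \eqref{eq:uK}, this gives \eqref{eq:Ubound}. It also settles the limit if $G(x)$ or $G(y)$ is $0$ or $1$.

Otherwise, \eqref{eq:uK} gives $(uv)^K\to G(x)G(y)$ and $K(1-v)/v\to-\log G(y)$. Parametrize the sets $A\in\Cc$ with $j$ elements by their spacings divided by $K$. Since $d/K\to\xi$, their contribution to \eqref{eq:covsum} is a Riemann sum with limit $G(x)G(y)c_j(\xi)(-\log G(y))^j$. For $\Sc$ the same holds with $c_j(1)$. The sets in $\Sc\setminus\Dc$ but not in $\Cc$ have a spacing equal to $d+1$. There are $O(K^{j-2})$ of them with $j$ elements and minimum $1$, and they contribute $O(1/K)$. Finally, the contribution of all sets with $j$ elements is at most $C^j/(j-1)!$, so the limits may be summed over $j$.
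\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:df}]
Markov's inequality gives $F_n(1-F_n)\le C(1+|w|)^{-2-\nu}$. Thus $\{F_n(1-F_n)\}^\beta$ is dominated by $C(1+|w|)^{-\beta(2+\nu)}$, which is $\mathrm dw$-integrable. Put
\[
\hat E_n=\{\tfrac1K\le\hat F_n\le1-\tfrac1K\},\qquad E_n=\{\tfrac1{2K}\le F_n\le1-\tfrac1{2K}\}.
\]
On $E_n$ we have $|w|\le CK$, so $\int_{E_n}o_*(1)\diff w\to0$. Let $\Omega_n$ be the event that $\sup_x|\hat F_n(x)-F_n(x)|\le1/(2K)$. Apply Chebyshev's inequality and Lemma~\ref{lem:local} to $\hat F_n$ and its left limits at the $i/(4K)$-quantiles of $F_n$. By monotonicity, $\Prob(\Omega_n^c)\le CK^3/m\to0$.

On $\Omega_n$ we have $\hat E_n\subset E_n$, and so $|\FF_n|\le R_n:=\sqrt m\,(|\hat F_n-F_n|+\ind_{E_n}|\hat D_n|)$. By \eqref{eq:Fhat}, \eqref{eq:Ubound} and Lemma~\ref{lem:lin},
\begin{equation}\label{eq:R}
\Exp R_n\le C\{F_n(1-F_n)\}^\beta+o_*(1)\ind_{E_n}.
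\end{equation}
This proves $\int|\FF_n|\diff w=O_\Prob(1)$.

Put $\FF_n^\circ=\sqrt m(\hat F_n-F_n-\ind_{E_n}D_n)$. On $\Omega_n$,
\[
\int|\FF_n-\FF_n^\circ|\diff w\le\int_{E_n}\sqrt m\,|\hat D_n-D_n|\diff w+\int_{E_n\setminus\hat E_n}\sqrt m\,|D_n|\diff w .
\]
The first term tends to zero in mean by Lemma~\ref{lem:lin}. The mean of the second is at most $\int_{E_n}\|\sqrt mD_n(x)\|_2\,\Prob(x\notin\hat E_n)^{1/2}\diff w(x)$. If $0<G(x)<1$, the probability tends to zero; otherwise the norm does. By \eqref{eq:Ubound} and dominated convergence, we may thus replace $\FF_n$ by $\FF_n^\circ$.

The norm $\|\FF_n^\circ(x)\|_2$ also obeys the bound in \eqref{eq:R}. By Minkowski's inequality, $\int_{\{|w|>T\}}f\FF_n^\circ\diff w$ tends to zero in $L^2$ as $n\to\infty$ and then $T\to\infty$. The integral over $\{|w|\le T\}$ is $\sqrt m$ times a centred local average with terms bounded by $O(\kappa^C)$. By Lemma~\ref{lem:ind} and \eqref{eq:expand}, if $0<G(x)<1$, then $\FF_n^\circ(x)$ differs from the centred version of $\sqrt m\av{U_{\Sc\setminus\Dc}(x)}$ by $o(1)$ in $L^2$. At other levels, $\|\FF_n^\circ(x)\|_2\to0$. Lemma~\ref{lem:cov} therefore gives $\Cov(\FF_n^\circ(x),\FF_n^\circ(y))\to\Gamma_\xi(x,y)$. By dominated convergence and Lemma~\ref{lem:local}, the claimed limit holds for $f\ind(|w|\le T)$. Now let $T\to\infty$. Omitting $\hat D_n$ and $D_n$ throughout proves the statement on $\hat F_n$.
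\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By scale equivariance, assume $\sigma_n=1$, and put $G(x)=\exp(-x^{-\alpha_0})$. Choose $\nu'\in(2/\omega,\nu)$ and $\alpha_+>\alpha_0$ with $\alpha_+(2+\nu')\le\alpha_0(2+\nu)$. Then Theorem~\ref{theo:df} applies with $\nu'$ and $w(x)=\log x-x^{-\alpha_+}$.

On a small compact neighbourhood $\Theta$ of $\vt_0=(\alpha_0,0)^\top$, the function $\ell_\vt$ and its $\vt$-derivatives up to order three are bounded by $C(1+|w|)$, and their $x$-derivatives by $Cw'$. By uniform integrability and equicontinuity, $\int\ell_\vt\diff F_n\to\int\ell_\vt\diff G$ in $C^2(\Theta)$. By integration by parts and Theorem~\ref{theo:df}, $\int\ell_\vt\diff(\hat F_n-F_n)=O_\Prob(m^{-1/2})$ in $C^2(\Theta)$. The limiting criterion is maximal at $\vt_0$, with Hessian $-I_{\alpha_0}$, and $\ell_\vt(x)$ is strictly concave in $(\alpha,\alpha\log\sigma)$. Hence $\vt_n$ and $\hat\vt_n$ exist, are unique and converge to $\vt_0$ as claimed. Taylor expansions of the two score equations give
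\begin{align}
\vt_n-\vt_0&=(\mathrm{Id}+o(1))\int\iota_{\vt_0}\diff F_n,\label{eq:target}\\
\sqrt m(\hat\vt_n-\vt_n)&=-\int\sqrt m(\hat F_n-F_n)\,\iota_{\vt_0}'\diff x+o_\Prob(1).\notag
\end{align}
Since $|\iota_\vt'-\iota_{\vt_0}'|\le C|\vt-\vt_0|w'$ on $\Theta$, definition \eqref{eq:tstar} and Theorem~\ref{theo:df} yield
\[
\sqrt m(\hat\vt_n^*-\vt_n)=-\int\FF_n\,\iota_{\vt_0}'\diff x+o_\Prob(1).
\]
Asymptotic normality follows from Theorem~\ref{theo:df} and the Cram\'er--Wold device. To find the covariance, substitute $s=x^{-\alpha_0}$ and put $\psi(s)=\varphi(s)\e^{-s}$. By \eqref{eq:iota}, $G\diff\iota_{\vt_0}=\psi'(s)\diff s$. The covariance is therefore
\begin{equation}\label{eq:fubini}
\iint\tau_\xi(s\wedge t)\,\psi'(s)\psi'(t)^\top\diff s\diff t=\int\psi\psi^\top\diff\tau_\xi=\Sigma_\xi .
\end{equation}
Fubini's theorem applies because $\tau_\xi'(s)\le\e^s$ and $\int_s^\infty|\psi'|\le C(1+|\log s|)\e^{-s}$.
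\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Here $\chi_n=\chi$ does not depend on $n$, so Condition~\ref{cond:mix}(i) can be used at a smaller sample size. Put $j=\ip{\log m/(4\log q)}$, $b=\log2/(4\log q)$ and $n'=\ip{n/q^j}$. Then $n'\ge nm^{-1/4}/2\to\infty$, and iterating \eqref{eq:growth} gives
\[
r_{n'}\le2^{-j}r\le2rm^{-b},\qquad \chi(r_{n'})\le r_{n'}/n'\le2m^{-3/4}.
\]
Hence $\varepsilon_n=O(m^{-b})$. Since $K=m^{o(1)}$, we also have $h\ge r/(K+1)\ge r_{n'}$. Thus Condition~\ref{cond:cell} holds with $\xi=0$ and $\delta=1/4$. Combine Theorem~\ref{theo:main} with \eqref{eq:target} and \eqref{eq:bias}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
We use the convolution and local asymptotic minimax theorems \citep[Theorems~3.11.2 and~3.11.5]{VW} in the following form. Suppose that, in experiments containing $X_1,\dots,X_n$, we have for each $a$ and under $P_{n,0}$
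\begin{equation}\label{eq:lan}
\log\frac{\mathrm dP_{n,a}}{\mathrm dP_{n,0}}=a^\top\Delta_n-\tfrac12a^\top Ja+o_\Prob(1),\qquad\Delta_n\dto\Nc_2(0,J),
\end{equation}
with $J$ nonsingular, and that $\sqrt m(\vt_{n,a}-\vt_{n,0})\to Da$. Then (a) and (b) hold with $Z\sim\Nc_2(0,DJ^{-1}D^\top)$. We shall obtain $D=J=\Sigma_\xi$.

Under $P_{n,0}$, let the $X_t$ be iid with distribution function $\exp(-x^{-\alpha_0}/r)$. Then $F_n=G$ and $\vt_{n,0}=\vt_0$. Write $\iota=\iota_{\vt_0}$; unmarked expectations refer to $P_{n,0}$. Once Conditions~\ref{cond:doa}--\ref{cond:cell} are verified, \eqref{eq:target} reduces the claim $D=\Sigma_\xi$ to
\begin{equation}\label{eq:drift}
\sqrt m\,\Exp_{n,a}\iota(M_{r,1})\to\Sigma_\xi a .
\end{equation}
For each $a$, the constructions below are valid for large $n$. For the remaining $n$, put $P_{n,a}=P_{n,0}$.

\medskip\noindent\emph{The case $\xi=0$.}
Let $\psi_n(s)=\varphi(s)\e^{-s}\ind(s>1/m)$, which is $O(\log m)$, and let $\Psi_n(s)=\int_0^s\psi_n$, which is bounded. Under $P_{n,a}$, let the $S_t=X_t^{-\alpha_0}$ be iid with hazard rate $(1+a^\top\psi_n/\sqrt m)/r$. The log-likelihood ratio is
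\[
\sum_{t=1}^n\bigl\{\log(1+a^\top\psi_n(S_t)/\sqrt m)-a^\top\Psi_n(S_t)/(r\sqrt m)\bigr\}.
\]
Integration by parts shows that $\Delta_n=m^{-1/2}\sum_t(\psi_n-\Psi_n/r)(S_t)$ is centred, with covariance $\int\psi_n\psi_n^\top\e^{-s/r}\diff s\to\Sigma_0$. Its summands are uniformly $o(1)$. The sum $m^{-1}\sum_t(a^\top\psi_n(S_t))^2$ has mean tending to $a^\top\Sigma_0a$ and variance $O(\log^2m/m)$. A Taylor expansion and Lindeberg's theorem give \eqref{eq:lan}.

The density of $M_{r,1}^{-\alpha_0}$ under $P_{n,a}$ is $\{1+a^\top(\psi_n-\Psi_n)(s)/\sqrt m+O(\log m/m)\}\e^{-s}$, uniformly in $s$. This gives Conditions~\ref{cond:doa} and~\ref{cond:mix}. By \eqref{eq:iota} and integration by parts, it also gives $\sqrt m\Exp_{n,a}\iota(M_{r,1})=\int\varphi\psi_n^\top\e^{-s}\diff s\,a+o(1)$, whence \eqref{eq:drift}. Condition~\ref{cond:cell} holds with $d=0$ and any $K\to\infty$ with $K=o(\log(m\wedge r))$.

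\medskip\noindent\emph{The case $\xi>0$. Step 1: the densities.}
We may assume $l_n\le r$. Choose $h$ with $K\to\infty$ and $K=o(\log(m\wedge r))$, and put $d=\ip{l_n/h}-1\ge1$. For $A\in\Cc$, let
\[
\zeta_A=-\int_{1/K}^Ke_A(x)\,\iota'(x)\diff x,
\]
with $u(x)$ computed under $P_{n,0}$. This vector is bounded by $K^C$, depends only on the cells in $A$, and integrates to zero over any one of them.

A \emph{pattern} is a pair $\pp=(A,t)\in\Cc\times\Z$. Its cells are those of $A$, shifted by $t$ time units. Its span is the smallest interval containing them, and has at most $r$ points. Let $\zeta_\pp$ be the corresponding shift of $\zeta_A$, and put $z_\pp=a^\top\zeta_\pp/(r\sqrt m)$. There is a deterministic $\rho=m^{-1/2+o(1)}$ such that the sum of $|z_\pp|$ over the patterns whose span ends at any given time is at most $\rho/r$, and likewise for spans starting at a given time. For a finite interval $\Lambda$, define
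\[
Z_\Lambda=\sum_{\Pi}\prod_{\pp\in\Pi}z_\pp ,
\]
where $\Pi$ runs over all sets of patterns, including the empty set, whose spans are pairwise disjoint and lie in $\Lambda$. Then
\[
Z_{[i,t]}=Z_{[i,t-1]}+\sum_{s=i}^t\ \sum_{\pp\text{ with span }[s,t]}z_\pp Z_{[i,s-1]} .
\]
For $\rho\le1/4$, induction on $t$ shows that $Z_{[i,t]}=(1+y_t)Z_{[i,t-1]}$ with $|y_t|\le2\rho/r$. Indeed, the induction hypothesis gives
\begin{equation}\label{eq:ratio}
0<\frac{Z_{[i,s-1]}}{Z_{[i,t-1]}}=\prod_{s\le j<t}(1+y_j)^{-1}\le(1-2\rho/r)^{-r}\le2\qquad(t-r\le s\le t).
\end{equation}
In particular, $Z_\Lambda>0$.

\medskip\noindent\emph{Step 2: the process.}
Let $T\subset\Z$ be finite, and let $\Lambda$ contain its $r$-neighbourhood. Patterns with disjoint spans involve disjoint sets of independent variables, so
\[
p_T:=\Exp[Z_\Lambda\mid X_T]=\sum_\Pi\prod_{\pp\in\Pi}\Exp[z_\pp\mid X_T].
\]
A factor vanishes unless every cell of $\pp$ meets $T$. Hence $p_T$ does not depend on $\Lambda$, and $p_\emptyset=1$. The $p_T$ thus form a consistent, shift invariant family of probability densities with respect to $P_{n,0}$. They define a stationary law $P_{n,a}$.

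Let $T=T_-\cup T_+$ with $T_-\subset(-\infty,0]$ and $T_+\subset[(d+1)h,\infty)$. Any cell, and any two successive cells of a pattern, lie in an interval of $(d+1)h$ points, which cannot meet both $T_-$ and $T_+$. Each contributing pattern therefore meets only one of these sets. If it meets $T_-$, its span ends by time $h-1$. If it meets $T_+$, its span starts at time $dh+1$ or later. Spans of the two kinds never overlap, so $p_T=p_{T_-}p_{T_+}$. Thus $\chi_n((d+1)h)=0$, and so $\chi_n(l_n)=0$.

Next, separate the sets $\Pi$ in which some span contains both $0$ and $1$. By \eqref{eq:ratio} and its mirror image,
\[
|Z_{[i,j]}-Z_{[i,0]}Z_{[1,j]}|\le4\rho\,Z_{[i,0]}Z_{[1,j]}\qquad(i\le0<j).
\]
Under the probability density $Z_{[i,0]}Z_{[1,j]}$, past and future are independent. Hence $\chi_n(1)=O(\rho)$, and Condition~\ref{cond:cell} follows. Finally, $Z_{[1-r,2r]}=1+\sum_\pp z_\pp+O(\rho^2)$ uniformly, so
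\begin{equation}\label{eq:blockdens}
p_{[1,r]}=1+\sum_\pp\Exp[z_\pp\mid X_1,\dots,X_r]+O(\rho^2)=1+O(\rho).
\end{equation}
This gives Conditions~\ref{cond:doa} and~\ref{cond:mix}.

\medskip\noindent\emph{Step 3: the likelihood ratio.}
Take $\Lambda=[1-r,n+r]$. In the experiment with densities $Z_\Lambda$, the vector $(X_1,\dots,X_n)$ has law $P_{n,a}$. From now on, sums run over patterns with span in $\Lambda$. Let $z(t)$ be the sum of the $z_\pp$ whose span ends at $t$. The recursion and \eqref{eq:ratio} give first $y_t=z(t)+O(\rho^2/r)$ and then
\[
y_t=\sum_{s\le t}\ \sum_{\pp\text{ with span }[s,t]}z_\pp\Bigl(1-\sum_{s\le j<t}z(j)\Bigr)+O(\rho^3/r).
\]
Summing $\log(1+y_t)=y_t-z(t)^2/2+O(\rho^3/r)$ over $t$, we obtain
\[
\log Z_\Lambda=a^\top\Delta_n-\tfrac12Y_n+O(m\rho^3),\qquad\Delta_n=\frac1{r\sqrt m}\sum_\pp\zeta_\pp .
\]
Here $Y_n$ is the sum of $z_\pp z_{\pp'}$ over ordered pairs, equal or not, whose spans intersect. Patterns with disjoint spans are uncorrelated, so $\Exp Y_n=a^\top J_na$ with $J_n=\Var\Delta_n$. Moreover, $Y_n$ is a local average with terms bounded by $Cm\rho^2=m^{o(1)}$, so $\Var Y_n\to0$ by Lemma~\ref{lem:local}. Since $m\rho^3\to0$,
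\begin{equation}\label{eq:logZ}
\log Z_\Lambda=a^\top\Delta_n-\tfrac12a^\top J_na+o_\Prob(1).
\end{equation}

\medskip\noindent\emph{Step 4: the limits.}
Sort the patterns $(A,t)$ by the residue $j$ of $t$ modulo $h$. This writes $\Delta_n=h^{-1}\sum_{j=0}^{h-1}\Delta_{n,j}$, where, up to boundary terms that are uniformly $o(1)$, the vector $\Delta_{n,j}$ is the shift by $j$ of
\[
\Delta_n^\circ=-\sqrt m\int_{1/K}^K\av{U_\Cc(x)}\,\iota'(x)\diff x .
\]
Let $L_n=\sqrt m\int\iota\diff\hat F_n=-\sqrt m\int(\hat F_n-G)\iota'\diff x$. Lemmas~\ref{lem:ind} and~\ref{lem:cov}, together with \eqref{eq:Fhat}, dominated convergence and \eqref{eq:fubini}, show that $\Var\Delta_n^\circ$ and $\Cov(L_n,\Delta_n^\circ)$ both tend to $\Sigma_\xi$. A shift by $j<h$ changes $L_n$ by $O(m^{-1/2})$ in $L^2$. Consequently,
\[
\Cov(L_n,\Delta_n)\to\Sigma_\xi,\qquad\limsup_na^\top J_na\le a^\top\Sigma_\xi a,
\]
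the latter by convexity of the variance. By \eqref{eq:blockdens} and stationarity,
\[
\sqrt m\Exp_{n,a}\iota(M_{r,1})=\sqrt m\sum_\pp\Exp[\iota(M_{r,1})z_\pp]+o(1)=\Cov(L_n,\Delta_n)a+o(1),
\]
which is \eqref{eq:drift}.

It remains to show $J_n\to\Sigma_\xi$. Suppose $J_n\to J$ along a subsequence, and fix $a\ne0$. Then $\Delta_n\dto\Nc_2(0,J)$ by Lemma~\ref{lem:local}. By \eqref{eq:logZ} and the Neyman--Pearson lemma, a test of $P_{n,0}$ against $P_{n,a}$ with asymptotic level $1/2$ has asymptotic power at most $\Phi((a^\top Ja)^{1/2})$, where $\Phi$ is the standard normal distribution function. By Theorem~\ref{theo:main} and \eqref{eq:drift}, the test rejecting when $a^\top(\hat\vt_n^*-\vt_0)>0$ has that level and asymptotic power $\Phi((a^\top\Sigma_\xi a)^{1/2})$. Hence $a^\top Ja\ge a^\top\Sigma_\xi a$ for all $a$. Thus $J=\Sigma_\xi$, and \eqref{eq:lan} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tt}]
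Keep the notation of the proofs of Theorems~\ref{theo:df} and~\ref{theo:main}. Fix $\eta>0$ with $(\beta-\eta)(2+\nu')>1$. The function $H$ is increasing and concave on $[0,1]$, and $p\le H(p)\le p^{1-\eta}/\eta$ for $r\ge1/\eta$. By concavity, $H'(p)$ and all difference quotients at $p$ are at most $H(p)/p$. On $\Omega_n$ we have $F_n\le2\hat F_n$ on $\hat E_n$, and therefore
\begin{equation}\label{eq:Hbound}
\sqrt m\,|H(\hat F_n)-H(F_n)|+\sqrt m\,H'(\hat F_n)|\hat F_n^*-\hat F_n|\le CF_n^{-\eta}R_n ,
\end{equation}
with the convention $\infty\cdot0=0$. By \eqref{eq:R}, the $\mathrm dw$-integral of the right-hand side has bounded mean, and its part over $\{|w|>T\}$ tends to zero in mean as $n\to\infty$ and then $T\to\infty$.

The bounds on $H$ also make $w$ uniformly integrable under $H\circ F_n$, which converges to $G(1-\log G)$. Hence $Q_\vt(F_n)$ converges in $C^2(\Theta)$ to the expected log-likelihood of the two largest points of a Poisson process with mean $x^{-\alpha_0}$ above level $x$. This limit is maximal at $\vt_0$, with Hessian $-\tilde I_{\alpha_0}$, and $Q_\vt$ is strictly concave in $(\alpha,\alpha\log\sigma)$. The argument leading to \eqref{eq:target} gives consistency and
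\[
\tilde\vt_n-\vt_n^{\rm tt}=-\tilde I_{\alpha_0}^{-1}\int\bigl[(\hat F_n-F_n)\,\partial_x\dot\ell^+_{\vt_0}+\{H(\hat F_n)-H(F_n)\}\,\partial_x\dot\ell_{\vt_0}\bigr]\diff x+o_\Prob(m^{-1/2}).
\]
By \eqref{eq:Hbound}, we may replace $\tilde\vt_n$ by $\vt_0$ in the correction term, and we may restrict all integrals to $\{|w|\le T\}$ and let $T\to\infty$ afterwards. On that set, $H'$ at any point between $F_n(x)$ and $\hat F_n(x)$ tends to $x^{-\alpha_0}$, uniformly in probability. The restricted expansion of $\sqrt m(\tilde\vt_n^*-\vt_n^{\rm tt})$ is thus
\[
-\tilde I_{\alpha_0}^{-1}\int_{\{|w|\le T\}}\FF_n(x)\,\{\partial_x\dot\ell^+_{\vt_0}+x^{-\alpha_0}\partial_x\dot\ell_{\vt_0}\}\diff x+o_\Prob(1).
\]
With $s=x^{-\alpha_0}$ and $g=g_{\alpha_0}$, the weight is $\tilde I_{\alpha_0}^{-1}\{g'+s(g'-g)\}\diff s=(\tilde\varphi'-\tilde\varphi)\diff s$. Theorem~\ref{theo:df} and the computation \eqref{eq:fubini} give the stated covariance. Its numerical value is found in the appendix.
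\end{proof}

\appendix

\section{Covariance calculations}\label{app:cov}

We have $\int_{[0,\infty)^{j-1}}(b-\sum_iy_i)_+^2\diff y=2b_+^{j+1}/(j+1)!$. Inclusion--exclusion therefore gives
\[
c_j(\xi)=\frac2{(j+1)!}\sum_{i=0}^{j-1}(-1)^i\binom{j-1}i(1-i\xi)_+^{j+1}.
\]
In particular, $\tau_0(s)=s$ and $\tau_1(s)=2(\e^s-1-s)/s$. Let $S_j$ have the gamma distribution with shape $j$ and rate $2$. Then \eqref{eq:Sigma} becomes
\begin{equation}\label{eq:series}
\Sigma_\xi=\sum_{j\ge1}c_j(\xi)\,j!\,2^{-j}\,\Exp[\varphi(S_j)\varphi(S_j)^\top].
\end{equation}
Each expectation is positive definite. All $c_j$ are continuous and nondecreasing, and $c_2(\xi)=\{1-(1-\xi)^3\}/3$ is strictly increasing. Hence $\Sigma_\xi$ is continuous and strictly increasing.

By \eqref{eq:phi}, $\varphi(S_j)$ is an affine function of $\log S_j+\gamma$, which has mean $\sum_{i<j}1/i-\log2$ and variance $\sum_{i\ge j}1/i^2$. This evaluates every term of \eqref{eq:series}. For example,
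\[
(\Sigma_\xi)_{11}=\frac{36\alpha_0^2}{\pi^4}\sum_{j\ge1}\frac{c_j(\xi)\,j!}{2^j}\Bigl\{\sum_{i\ge j}\frac1{i^2}+\Bigl(\sum_{i<j}\frac1i-\log2\Bigr)^2\Bigr\}.
\]
At $\xi=0,\ 0.1,\ 0.5,\ 1$, the coefficient of $\alpha_0^2$ is approximately $0.393$, $0.408$, $0.484$ and $0.495$.

The first component of $\tilde\varphi(s)$ is $\alpha_0(1+s)(\log s+\gamma-\frac12)/(\frac{\pi^2}3-\frac12)$. The same gamma moments give $\int_0^\infty(1+s)^2(\log s+\gamma-\frac12)^2\e^{-2s}\diff s\approx1.9977$. Dividing by $(\frac{\pi^2}3-\frac12)^2\approx7.7834$ yields the constant $0.2567$ in Proposition~\ref{prop:tt}.

\end{document}
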